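\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\g}{\mathbf{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cb}{\bar{c}}

\begin{document}

\title{Byzantine-Resilient Gradient Coding\\ through One Counting Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider exact gradient coding with $s$ malicious workers, where the main node
may question the workers and compute a few partial gradients itself. Hofmeister,
Ma{\ss}ny, Yaakobi, and Bitar showed that replication $s+u$ suffices with
$\lfloor s/u\rfloor$ local computations and a communication overhead logarithmic
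in the size of the dataset. We give a short, self-contained proof of their theorem
with exactly the same bounds. Our scheme keeps a single pool of replicas of the
dataset, and the bounds on rounds, local computations, and communication all follow
from one inequality for the size of this pool. The proof needs neither a reduction
from many repetition groups to one nor a description of the worst adversary. We also
obtain both of their lower bounds by counting the members of one family of
executions, and we recover the extension to stragglers.
\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{onsider} a main node that needs the sum of many gradients and has
them computed by workers, up to $s$ of which may lie. Gradient coding~\cite{tandon}
protects such a sum against $s$ unresponsive workers, called stragglers, by giving
each sample to $s+1$ workers. DRACO~\cite{draco} protects it against $s$ malicious
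workers by giving each sample to $2s+1$ workers.

Hofmeister, Ma{\ss}ny, Yaakobi, and Bitar~\cite{isit,hmyb} filled in the range
between these two values. If the main node can ask follow-up questions, then
replication $s+u$ suffices at the price of $\lfloor s/u\rfloor$ gradients computed
locally. The main theorem of~\cite{hmyb} gives such a scheme with explicit bounds on
its rounds and communication, and two further theorems give lower bounds for
fractional repetition. Jain et al.~\cite{jain} treat all regular data assignments,
with the weaker bound of $s+1-u$ local computations.

The scheme of~\cite{hmyb} runs a tournament among sets of agreeing workers in each
repetition group. Its analysis determines which adversary causes the most
communication within a group, distinguishes executions with and without local
computations, and finally argues that the adversary gains nothing by attacking
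several groups.

In this work, we prove the same theorem without these steps. We bundle one worker
from each group into a \emph{team}, and the main node only keeps track of which
teams remain. It continues only while at least $2u$ teams are left. Every dispute
removes a team, and every dispute that needs a local computation removes $u$ teams.
These facts form one inequality, valid in every execution, from which all the
bounds can be read off.

Several ingredients come from earlier work. Locating a disputed sample by bisection,
voting on it, and computing it only when both sides have $u$ supporters is the
mechanism of~\cite{isit,hmyb}. The attack behind our lower bounds is a deterministic
instance of their symmetrization attack. Bisection itself is classical in
communication complexity~\cite{kw} and in refereed computation~\cite{fk,crr}, and
Lemma~\ref{lem:match} below is essentially also one stage of the certifiable sum
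protocol of~\cite{clw}. Our teams are the replicas through which fractional
repetition was first described in~\cite{tandon}. Our contribution is to run one
elimination process on these replicas, and to replace the worst-case and entropy
arguments by direct counts. No result from these works is used without proof.

\paragraph*{Organization}
Section~\ref{sec:setting} fixes the setting, and Section~\ref{sec:example} works
through an example. The results are stated in Section~\ref{sec:results}, and the
model is made precise in Section~\ref{sec:framework}. Section~\ref{sec:limits}
proves the lower bounds. Section~\ref{sec:scheme}, which does not depend on it,
proves the main theorem. Section~\ref{sec:discussion} compares the proofs, and
Section~\ref{sec:conclusion} concludes.

\section{Problem Setting}
\label{sec:setting}

\paragraph*{Notation}
We write $[k]=\{1,\dots,k\}$ and denote coordinate $\zeta$ of a vector $\mathbf{v}$
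by $[\mathbf{v}]_\zeta$.

\medskip
In one iteration of gradient descent, $p$ samples give rise to \emph{partial
gradients} $\g_1,\dots,\g_p\in\cA^d$, which may take arbitrary values. The main node
must recover the \emph{full gradient} $\g=\g_1+\dots+\g_p$ exactly. As
in~\cite{hmyb}, symbols of the finite alphabet $\cA$ can be added and subtracted, so
we take $\cA$ to be an abelian group with at least two elements.

There are $n=m(s+u)$ workers, where $m,u\ge1$, and at most $s$ of them are
malicious. We use the \emph{fractional repetition} assignment: the samples are cut
into $m$ \emph{blocks} of size $k=p/m$, and each block is held by its own
\emph{group} of $s+u$ workers. Throughout, we abbreviate
\[
  q=\lfloor s/u\rfloor,\qquad L=\lceil\log_2 k\rceil,\qquad
  b=\lceil\log_2|\cA|\rceil .
\]

\section{Motivating Example}
\label{sec:example}

Let $s=3$, $u=2$, and $m=1$, and let the partial gradients be the numbers $1,2,3,4$
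modulo $16$. The malicious workers $W_1,W_2,W_3$ report the sum $11$, and the honest
workers $W_4,W_5$ report $10$.

The main node sets $W_1$ against $W_4$. Worker $W_1$ asserts $g_1+g_2=4$ and then
$g_1=2$, and $W_4$ objects both times. The other three workers are asked about the
last assertion, and all reject it. A true statement would have two supporters, so
$W_1$ is removed without a local computation.

Next, $W_2$ faces $W_4$. Worker $W_2$ asserts $g_1+g_2=3$ and then $g_3=3$, and
$W_4$ accepts both. Having reported $11$, worker $W_2$ is now committed to $g_4=5$.
This is supported by $W_3$ and rejected by $W_5$, so each side has two members. The
main node computes $g_4=4$, removes $W_2$ and $W_3$, and outputs $10$.

The two disputes began with $5$ and $4$ workers. No dispute can begin with fewer
than $2u=4$, and a vote costs one bit from each remaining worker other than the two
opponents. The sizes of the shrinking pool thus control both the number of disputes
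and their cost. The general proof consists of this observation.

\section{Main Results}
\label{sec:results}

An $s$-Byzantine-resilient gradient coding ($s$-BGC) scheme recovers $\g$ whenever
at most $s$ workers are malicious. We measure its replication $\rho$ and, in each
execution, the number $r$ of rounds, the number $c$ of local computations, and the
number $\kappa$ of bits that the workers send after their initial responses. The
following theorems are Theorems 1--3 of~\cite{hmyb}.

\paragraph{Lower bounds}
We assume $k\ge q$ for the first two theorems. The attack in~\cite{hmyb} needs this
as well, since it selects $q$ samples of one block.

\begin{theorem}[Local computations]
\label{thm:c}
Every $s$-BGC scheme with a fractional repetition assignment and $\rho\le s+u$ has
an execution with $c\ge\lfloor s/u\rfloor$.
\end{theorem}

\begin{theorem}[Communication]
\label{thm:kappa}
If an $s$-BGC scheme with a fractional repetition assignment and $\rho=s+u$ has
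$c\le\lfloor s/u\rfloor$ in all executions, then it has an execution with
$\kappa\ge\log_2\binom{p/m}{\lfloor s/u\rfloor}$.
\end{theorem}

\paragraph{Achievability}
The main theorem says that $\lfloor s/u\rfloor$ local computations are enough.

\begin{theorem}[Main theorem]
\label{thm:scheme}
For $1\le u\le s+1$, there is an $s$-BGC scheme with $\rho=s+u$ such that every
execution satisfies
\begin{align*}
  c&\le\lfloor s/u\rfloor,\\
  r&\le M(2L+1),\\
  \kappa&\le M\left((1+b)L+\frac{s+(\cb+2)u-3}{2}\right)-\cb\,\frac{s-u+1}{2},
\end{align*}
where $\cb=\max\{1,c\}$ and $M=s-\cb(u-1)$.
\end{theorem}

Here $c$ is the number of local computations in the execution at hand, as in the
proof and the discussion in~\cite{hmyb}. Putting $\cb=1$ gives bounds on $r$ and
$\kappa$ that hold for all executions. For large datasets, the bound on $\kappa$ is
$M(1+b)L$ plus a term that does not grow with $p$.

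\begin{corollary}[Stragglers]
\label{cor:stragglers}
Suppose that, in addition, up to $u'<u$ workers are stragglers and send nothing.
Then Theorems~\ref{thm:c}--\ref{thm:scheme} hold for the same replication, with $u$
replaced by $u-u'$ in $q$, in $M$, and in the bounds on $c$, $r$, and $\kappa$.
\end{corollary}

\section{Byzantine-Resilient Gradient Coding}
\label{sec:framework}

We use the model of~\cite{hmyb} for fractional repetition.

\begin{definition}[$s$-BGC scheme]
Each worker first sends an \emph{initial response}, which for an honest worker is
the sum of the partial gradients of its block. The main node then proceeds in
rounds. In a round, it may request from each worker a function of that worker's
partial gradients, encoded in a prescribed number of bits. After receiving the
replies, it may compute partial gradients locally. Its requests, its local
computations, its decision to stop, and its output are determined by what it has
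seen. Honest workers reply correctly and malicious workers arbitrarily; an invalid
reply is read as a default value. The procedure is an \emph{$s$-BGC scheme} if it
outputs $\g$ for all partial gradients and all behaviors of at most $s$ malicious
workers.
\end{definition}

\begin{definition}[Figures of merit]
The replication $\rho$ is the number of workers per sample. For an execution, $r$ is
the number of rounds, $c$ is the number of local computations, and $\kappa$ is the
total length in bits of the workers' replies in these rounds.
\end{definition}

\section{Fundamental Limits of $s$-BGC Schemes}
\label{sec:limits}

\begin{IEEEproof}[Proof of Theorems~\ref{thm:c} and~\ref{thm:kappa}]
We may assume $\rho=s+u$, since smaller groups can be filled up with workers that
the main node ignores. Fix a nonzero $\mathbf{e}\in\cA^d$ and disjoint sets
$\cB_1,\dots,\cB_q$ of $u$ workers each in the first group. For every set
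$\cJ=\{i_1<\dots<i_q\}$ of samples of the first block, define an execution $E_\cJ$
as follows. All partial gradients are zero. The workers in $\cB_t$ respond as if
$\g_{i_t}=\mathbf{e}$ and all other partial gradients were zero. Everyone else is
honest, so there are $qu\le s$ malicious workers.

In $E_\cJ$, the main node must compute each $\g_{i_t}$. Suppose it does not. Change
$\g_{i_t}$ to $\mathbf{e}$ and let every worker respond as before. Now $\cB_t$ and
the other groups are honest, so only the remaining $s$ workers of the first group
are malicious. The main node sees the same as before, although the full gradient has
changed. This contradiction proves Theorem~\ref{thm:c}.

If $c\le q$, the set of samples computed in $E_\cJ$ is therefore exactly $\cJ$. The
initial responses do not depend on $\cJ$, and all local computations return zero.
Hence, in all these executions, the main node's actions, including how many bits it
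reads next and when it stops, are the same function of the bits read so far. If the
string of replies in $E_\cJ$ is a prefix of that in $E_{\cJ'}$, the main node thus
computes the same samples in both, and $\cJ=\cJ'$. The $\binom{k}{q}$ strings form a
prefix code, so one of them has length at least $\log_2\binom{k}{q}$.
\end{IEEEproof}

\section{Construction and Analysis of an $s$-BGC Scheme}
\label{sec:scheme}

\subsection{Teams and Matches}

For $j\in[s+u]$, \emph{team} $j$ consists of the $j$-th worker of every group. A
team is \emph{honest} if all its members are. The teams are disjoint, so at least
$u$ of them are honest. The \emph{report} of a team is the list of its $m$ initial
responses.

A \emph{claim} $(\cI,\zeta,a)$ is the statement $\sum_{i\in\cI}[\g_i]_\zeta=a$,
where $\cI$ is a nonempty subset of one block. A team answers a question about $\cI$
through its one member that holds this block.

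\begin{lemma}[Match]
\label{lem:match}
Given teams $X$ and $Y$ with different reports, the main node can find, with at most
$2L$ rounds and $(1+b)L$ bits, a claim about a single sample that is true if $X$ is
honest and false if $Y$ is honest.
\end{lemma}

\begin{IEEEproof}
Choose a block $\cI$ and a coordinate $\zeta$ where the reports differ, and let $a$
be the value reported by $X$. The claim $(\cI,\zeta,a)$ is true if $X$ is honest and
false if $Y$ is honest. We preserve this property while halving $\cI$.

Split $\cI$ into parts $\cI_1,\cI_2$ of sizes $\lceil|\cI|/2\rceil$ and
$\lfloor|\cI|/2\rfloor$. Ask $X$ for $\sum_{i\in\cI_1}[\g_i]_\zeta$, call the reply
$a_1$, and ask $Y$ whether $(\cI_1,\zeta,a_1)$ is true. Continue with this claim if
$Y$ says no, and with $(\cI_2,\zeta,a-a_1)$ otherwise. If $X$ is honest, both claims
are true. If $Y$ is honest, they add up to a false claim, so one of them is false,
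and the reply of $Y$ selects a false one. Each step takes two rounds and $b+1$ bits,
and at most $L$ steps leave a single sample.
\end{IEEEproof}

\subsection{The Scheme}

The main node keeps a \emph{pool} $\cS$, which initially contains all $s+u$ teams.
While there are two different reports that are each held by at least $u$ teams
of $\cS$, it runs the following \emph{pass}.
\begin{enumerate}
\item Obtain a claim from Lemma~\ref{lem:match}, applied to any $X,Y\in\cS$ with
different reports.
\item In one round, let every other team of $\cS$ vote with one bit on whether the
claim is true. Count $X$ as voting yes and $Y$ as voting no. This splits $\cS$ into
two nonempty sides.
\item If a side has fewer than $u$ teams, remove it from $\cS$. Otherwise, compute
the partial gradient in the claim locally and remove the side that is wrong.
\end{enumerate}
Afterwards, it takes the report held by at least $u$ teams of $\cS$ and outputs the
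sum of its $m$ entries.

\subsection{Analysis}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:scheme}]
\emph{Correctness.} Every honest team in the pool votes correctly; for $X$ and $Y$,
this is Lemma~\ref{lem:match}. If the pool contains all honest teams, the correct
side therefore has at least $u$ members, and Step~3 removes the wrong side. By
induction, no honest team is ever removed. The pool shrinks in each pass, so the
loop ends. At that point, the true report is held by at least $u$ teams of $\cS$ and
no other report is. The output is $\g$.

\emph{The inequality.} Let $T$ be the number of passes. Let $n_t$ be the size of the
pool at the start of pass $t$, and let $c_t$ be the number of local computations
before that pass. A pass needs $2u$ teams to start. It removes at least one team,
and at least $u$ teams if it includes a local computation. Thus, for all $t\in[T]$,
\begin{equation}
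\label{eq:pool}
  2u\;\le\;n_t\;\le\;s+u-(t-1)-(u-1)c_t .
\end{equation}

\emph{Take $t=T$.} Since $c_T\ge\max\{0,c-1\}=\cb-1$, we obtain
\[
  T\le s-u+1-(u-1)(\cb-1)=M .
\]
(If $T=0$, then $T\le M=s-u+1$ holds as well.) Now $c\le T\le s-c(u-1)$ gives
$c\le\lfloor s/u\rfloor$. Moreover, $r\le M(2L+1)$, and the matches take at most
$M(1+b)L$ bits.

\emph{Sum over $t$.} The vote in pass $t$ takes $n_t-2$ bits. At the passes with a
local computation, $c_t$ takes the values $0,1,\dots,c-1$, so
$\sum_t c_t\ge c(c-1)/2=\cb(\cb-1)/2$. Since $T\le M\le s+u-1$, summing
\eqref{eq:pool} yields
\begin{align}
  \sum_{t=1}^{T}(n_t-2)
  &\le\sum_{t=1}^{M}(s+u-1-t)-(u-1)\frac{\cb(\cb-1)}{2}\label{eq:votes}\\
  &=M\,\frac{s+(\cb+2)u-3-\cb}{2}-(u-1)\frac{\cb(\cb-1)}{2}\notag\\
  &=M\,\frac{s+(\cb+2)u-3}{2}-\cb\,\frac{s-u+1}{2}.\notag
\end{align}
The last step uses $M+(u-1)(\cb-1)=s-u+1$. Adding the bits of the matches gives the
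bound on $\kappa$.
\end{IEEEproof}

\begin{IEEEproof}[Extension to stragglers (Corollary~\ref{cor:stragglers})]
For the lower bounds, place $u'$ stragglers in the first group and apply the proof
in Section~\ref{sec:limits} to its remaining $s+(u-u')$ workers.

For the scheme, note that the analysis only needs an initial pool of at most $s+u$
teams, at least $u$ of them honest. Start with the teams whose reports are complete,
and keep only $s+u-u'$ of them if there are more. This pool contains no straggler
and at least $u-u'$ honest teams. Run the scheme on it with $u-u'$ in place of $u$.
\end{IEEEproof}

\section{Discussion}
\label{sec:discussion}

The bounds are those of~\cite{hmyb}, including the lower-order terms. The execution
in Section~\ref{sec:example} meets them with equality, at $c=1$, $r=10$, and
$\kappa=25$. Four parts of the original argument are no longer needed.

\emph{Several groups.} In~\cite{hmyb}, the groups are resolved one after another
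with updated values of $s$ and $u$. One must then show that the overhead is largest
when all malicious workers share a group, a step that is only indicated there. We
discard a whole team as soon as one member is caught. This may discard honest
workers, but $u$ complete honest teams always remain, and $m$ enters the analysis
only through $L$.

\emph{Sets of agreeing workers.} The tournament in~\cite{hmyb} maintains and prunes
a family of such sets, and it polls two of them after each match. We poll the whole
pool, which is the only state carried from one pass to the next. This can take more
votes in a particular execution, but it gives the same bound.

\emph{The worst adversary.} The votes are counted in~\cite{hmyb} by arguing that the
adversary does best to form one large set and to force local computations last, with
separate sums for $c=0$ and $c\ge1$. Inequality~\eqref{eq:pool} holds whatever the
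adversary does, so no strategies have to be compared. It also explains the
formulas: $\cb-1$ is a lower bound on the number of local computations before the
last pass, and the voting term is the arithmetic series in~\eqref{eq:votes}, reduced
by the votes that local computations save.

\emph{Entropy.} The communication lower bound in~\cite{hmyb} uses a randomized
attack, an independence property of the locally computed values, and a chain of
information inequalities. With all true gradients equal to zero, those values are
constant, and it suffices to count reply strings.

\section{Conclusion}
\label{sec:conclusion}

We gave a short proof of the trade-off between replication, local computation, and
communication in Byzantine-resilient gradient coding. Once the workers are bundled
into teams, the achievability bounds follow by evaluating one inequality at the last
pass and summing it over all passes. The two lower bounds follow from one family of
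executions. The multiplicative gap between the upper and lower bounds on the
communication overhead is the same as in~\cite{hmyb}, and we leave it open.

\end{document}
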